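\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pc}{p_{\mathrm{crit}}}

\begin{document}
\title[Optimal Bochner--Riesz bounds for convex domains]{Optimal $L^p$ bounds for Bochner--Riesz multipliers associated with convex planar domains of prescribed dimension}
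\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25}

\begin{abstract}
For every $\kappa\in(0,1/2]$ and every $p$, we determine, up to the endpoint in $\lambda$, the best $L^p$ bounds that the multiplier $(1-\rho(\xi))_+^\lambda$ can satisfy when $\rho$ is the Minkowski functional of a convex planar domain of affine dimension $\kappa$. In particular, the smallest possible critical exponent is $4(1+\kappa)/(4+\kappa)$, and it is attained. This improves results of Cladek, Roy, and Orponen and Roy. The main ingredient is an $L^{1+s}$ bound, with $\delta^{-\epsilon}$ loss, for the Nikodym maximal operator over any set of directions of Assouad dimension $s$, which answers a question of Orponen and Roy. We combine it with a sharp reverse square function estimate for convex curves built from $\Lambda(p)$ sets.
\end{abstract}
\maketitle

\section{Introduction}

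Let $\Omega\subset\R^2$ be a \emph{convex domain}, by which we mean a bounded open convex set with $0\in\Omega$, and let $\rho(\xi)=\inf\{t>0:\xi\in t\Omega\}$. The Bochner--Riesz operators of $\Omega$ are given by
\[
\widehat{T_\lambda f}(\xi)=(1-\rho(\xi))_+^\lambda\,\widehat f(\xi),\qquad\lambda>0 .
\]
They are bounded on $L^p$ exactly when they are bounded on $L^{p'}$, so we work with $q=p'\in[2,\infty]$. Put
\begin{align*}
\lambda_\Omega(q)&=\inf\{\lambda>0: T_\lambda\text{ is bounded on }L^q(\R^2)\},\\
\pc(\Omega)&=\inf\{p\in[1,2]:\lambda_\Omega(p')=0\}.
\end{align*}
For the disk, $\lambda_\Omega(q)=\max\{0,\frac12-\frac2q\}$ and $\pc=4/3$; see \cite{cs,cor}.

Rough domains can behave better. A \emph{$\delta$-cap} is the set of points of $\partial\Omega$ at distance less than $\delta$ from a given supporting line. If $N(\Omega,\delta)$ is the least number of $\delta$-caps covering $\partial\Omega$, the \emph{affine dimension} of $\Omega$ is
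\[
\kappa_\Omega=\limsup_{\delta\to0}\frac{\log N(\Omega,\delta)}{\log\delta^{-1}}\in[0,\tfrac12].
\]
It equals $0$ for polygons and $1/2$ for the disk. Seeger and Ziesler introduced this quantity and proved the following.

\begin{customthm}{A}[\cite{sz}]\label{thmA}
Every convex domain satisfies $\lambda_\Omega(q)\le\kappa_\Omega\max\{0,1-\frac4q\}$ for $2\le q\le\infty$.
\end{customthm}

They also found, in each dimension, a domain for which equality holds. Thus the worst behavior compatible with a given value of $\kappa_\Omega$ is known. Cladek discovered that other domains of the same dimension do better.

\begin{customthm}{B}[\cite{cladek}]
If $m\ge2$ is an integer and $0<\kappa\le\frac1{4m-2}$, then some convex domain with $\kappa_\Omega=\kappa$ satisfies $\lambda_\Omega(q)\le\kappa(1-\frac{m+2}q)$ for $q\ge2m$.
\end{customthm}

She also gave the general lower bound $\pc\ge2/(2-\kappa_\Omega)$, and asked whether $\pc<4/3$ can occur in every dimension $\kappa\in(0,1/2)$. Roy \cite{roy} used Sidon sets, $\Lambda(p)$ sets and decoupling to strengthen Theorem B, and obtained improvements on Theorem \ref{thmA} for all $\kappa\in(0,1/2)$. Orponen and Roy then moved the critical exponent.

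\begin{customthm}{C}[\cite{or}]
There is a convex domain with $\kappa_\Omega=1/6$ and $\pc\le6/5$.
\end{customthm}

We determine the best behavior compatible with a given value of $\kappa_\Omega$. Define
\begin{equation}\label{profile}
\lambda_{\kappa,a}(q)=\max\Big\{0,\ \frac\kappa2-\frac{1+\kappa-a}{q},\ \kappa-\frac{1+\kappa+a}{q}\Big\}.
\end{equation}

\begin{theorem}\label{main}
Let $0<\kappa\le1/2$.
\begin{enumerate}
\item For each $a\in[\frac{1+\kappa}3,1-\kappa]$ there is a convex domain with $\kappa_\Omega=\kappa$ such that $\lambda_\Omega(q)=\lambda_{\kappa,a}(q)$ for all $2\le q\le\infty$.
\item For each convex domain with $\kappa_\Omega=\kappa$ there is $a\in[\frac{1+\kappa}3,1-\kappa]$ such that $\lambda_\Omega(q)\ge\lambda_{\kappa,a}(q)$ for all $2\le q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $0<\kappa\le1/2$ and $2\le q\le\infty$,
\[
\min_{\kappa_\Omega=\kappa}\lambda_\Omega(q)=\max\Big\{0,\ \frac{3\kappa}4-\frac{1+\kappa}q,\ \kappa-\frac2q\Big\},
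\qquad
\min_{\kappa_\Omega=\kappa}\pc(\Omega)=\frac{4(1+\kappa)}{4+\kappa}.
\]
\end{corollary}

The last number is less than $4/3$ whenever $\kappa<1/2$, so Cladek's question has a positive answer. It tends to $1$ as $\kappa\to0$. For $\kappa=1/6$, the exponent $q=6$ of Theorem C is replaced by $q=28/3$, which is optimal; see Figure \ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw[->] (0,0)--(9.8,0) node[right] {$\frac1q$};
\draw[->] (0,0)--(0,5) node[above] {$\lambda$};
\draw (0,4.5)--(9,0);
\draw[dashed] (0,4.5)--(2,2)--(6,0);
\draw[very thick] (0,4.5)--(1.8,1.8)--(3.857,0);
\draw (0,4.5) node[left] {$\frac16$};
\foreach \x/\t in {1.8/{\frac1{20}},3.857/{\frac3{28}},6/{\frac16},9/{\frac14}}
  \draw (\x,.08)--(\x,-.08) node[below] {$\t$};
\end{tikzpicture}
\caption{The case $\kappa=1/6$. The thin line is Theorem \ref{thmA}, the dashed line gives the bounds of \cite{or}, and the thick line is the minimum in Corollary \ref{cor}.}
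\label{fig}
\end{figure}

As in \cite{cor,sz,cladek}, the upper bounds come from a square function estimate and a maximal estimate. For a nonempty set of slopes $\Theta\subset[0,1]$ and $0<\delta\le1$, let
\[
\cN_{\Theta,\delta}f(x,y)=\sup_{\theta\in\Theta}\frac1{4\delta}\int_{-1}^1\int_{-\delta}^\delta|f(x+u,y+\theta u+v)|\,dv\,du .
\]
The Assouad dimension $\dim_A\Theta$ is the infimum of those $s$ for which there is $C_\Theta$ such that
\begin{equation}\label{assouad}
\Theta\cap J\text{ can be covered by }C_\Theta(|J|/r)^s\text{ intervals of length }r
\end{equation}
for all intervals $J$ and all $0<r\le|J|$.

\begin{theorem}\label{nik}
If $0<s\le1$ and $\dim_A\Theta\le s$, then for every $\epsilon>0$
\[
\|\cN_{\Theta,\delta}\|_{L^{1+s}(\R^2)\to L^{1+s}(\R^2)}\le C_\epsilon\delta^{-\epsilon}.
\]
\end{theorem}

The case $s=1$ is C\'ordoba's theorem \cite{cor2}. For $s\ge1/2$ the result is due to Orponen and Roy \cite{or}, who derived it from the two-ends Furstenberg estimate of Wang and Wu \cite{ww} and needed only the quasi-Assouad dimension to be at most $s$. They showed that this weaker hypothesis is insufficient for $s=1/3$, and raised Theorem \ref{nik} as a question. By their lower bound, the exponent $1+s$ is sharp for Ahlfors regular sets of dimension $s$.

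Our proof of Theorem \ref{nik} is elementary and uses no Furstenberg estimate. It has the shape of a high--low inequality \cite{gsw}, written as a comparison of normalized incidence counts at two scales as in \cite{cpz}. The idea of splitting entropy over many scales comes from work such as \cite{hochman}. The use of a product $(\theta-\theta')(x'-x)$ at pairs of dual scales is modeled on the Dolgopyat argument for the fractal uncertainty principle \cite{dj}. The recent papers \cite{os,cswz} on spread-out Furstenberg sets appear to be close in spirit. We do not use them, and we have not determined whether they offer another route to Theorem \ref{nik}.

In the earlier constructions \cite{cladek,roy} the boundary is modeled on a Cantor subset of the parabola, so one set records both the positions and the slopes of the caps. We choose the two sets separately. The positions form a $\Lambda(2/\sigma)$ Cantor set of dimension $\sigma$, as in \cite{lw,roy}. This gives a square function estimate up to $q=4/\sigma$. The slopes form a self-similar Cantor set of dimension $s$, so that Theorem \ref{nik} costs nothing up to $q=2+2/s$. The resulting domain has $1/\kappa=1/\sigma+1/s$, and equating the two exponents gives $q=4(1+\kappa)/(3\kappa)$.

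Section \ref{prelim} collects two multiplier lemmas and the results we quote. Section \ref{constr} contains the construction and the square function estimate. Theorem \ref{nik} is proved in Section \ref{niksec}, which can be read on its own. The upper bounds are proved in Section \ref{upper}. Section \ref{lower} gives the lower bounds and completes the proofs of Theorem \ref{main} and Corollary \ref{cor}. We close with some remarks in Section \ref{concl}.

\begin{remark}
We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, and $\|m\|_{M_q}$ is the norm of $m$ as a Fourier multiplier on $L^q(\R^2)$. The notation $X\lessapprox Y$ means that $X\le C_\epsilon\delta^{-\epsilon}Y$ for every $\epsilon>0$. For an interval $U$, $cU$ is the concentric interval of length $c|U|$.
\end{remark}

\section{Preliminaries on multipliers and $\Lambda(p)$ sets}\label{prelim}

The first lemma is the usual subordination principle.

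\begin{lemma}\label{subord}
If $T_\lambda$ is bounded on $L^q$ and $h\in C_c^\infty(\R)$, then
\[
\|h((1-\rho)/\delta)\|_{M_q}\lesssim\delta^{-\lambda},\qquad0<\delta\le1.
\]
\end{lemma}

\begin{proof}
We have $h(t)=\int(t-r)_+^\lambda H(r)\,dr$, where $H$ is a constant multiple of the Riemann--Liouville derivative of $h$ of order $\lambda+1$. The function $H$ vanishes on a left half-line and is $O((1+|r|)^{-\lambda-2})$. Hence
\[
h\Big(\frac{1-\rho}\delta\Big)=\delta^{-\lambda}\int_{r<1/\delta}(1-\delta r)^\lambda\Big(1-\frac\rho{1-\delta r}\Big)_+^\lambda H(r)\,dr ,
\]
and multiplier norms are invariant under dilation.
\end{proof}

The second is a version of the kernel estimates in \cite{sz}.

\begin{lemma}\label{kernel}
Let $g$ be convex and bounded on $[-3,3]^2$, let $\chi$ be smooth and supported in $[-1,1]^2$, and let $h\in C_c^\infty(\R)$. Then $F=\chi\cdot(h\circ g)$ satisfies
\[
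|\widehat F(x)|\lesssim(1+|x|)^{-2},\qquad\int_{|x|>R}|\widehat F|\lesssim R^{-1/2}\quad(R\ge1),
\]
with constants depending only on bounds for $\sup|g|$, $\|\chi\|_{C^2}$ and $\|h\|_{C^2}$.
\end{lemma}

\begin{proof}
By mollification we may assume that $g$ is smooth. Convexity gives $|\nabla g|\lesssim1$ on $[-2,2]^2$. It also gives $\int_{[-1,1]^2}|\nabla^2g|\lesssim\int_{[-1,1]^2}\Delta g\lesssim1$. So $\|F\|_\infty+\|\nabla F\|_\infty+\|\nabla^2F\|_1\lesssim1$, which yields the first estimate. It also yields $\|\nabla F(\cdot+y)-\nabla F\|_2^2\lesssim|y|$. By Plancherel, $\int_{R\le|x|\le2R}|\widehat F|^2\lesssim R^{-3}$. Apply Cauchy--Schwarz and sum over dyadic annuli.
\end{proof}

For $p\ge2$, the $\Lambda(p)$ constant of a finite set $P\subset\mathbb Z$ is the least $\Lambda$ such that $\|\sum_{n\in P}c_ne(nt)\|_{L^p[0,1]}\le\Lambda(\sum|c_n|^2)^{1/2}$ for all coefficients $c_n$.

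\begin{customthm}{D}[Bourgain \cite{bourgain}]\label{thmD}
For each $p>2$ there are $c_p,C_p>0$ such that, for every integer $A\ge2$, some subset of $\{0,\dots,A-1\}$ with at least $c_pA^{2/p}$ elements has $\Lambda(p)$ constant at most $C_p$.
\end{customthm}

The passage from $\Lambda(p)$ sets to decoupling is known (compare \cite{lw}). We need it for product sets.

\begin{lemma}\label{dec}
Let $P$ have $\Lambda(p)$ constant at most $\Lambda$, where $2\le p<\infty$. If $F_n\in L^p(\R^2)$, $n\in P\times P$, has Fourier support in $n+[-C,C]^2$, then
\[
\Big\|\sum_nF_n\Big\|_p\lesssim_C\Lambda^2\Big(\sum_n\|F_n\|_p^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality, $\|\sum_nc_ne(n\cdot y)\|_{L^p([0,1]^2)}\le\Lambda^2(\sum|c_n|^2)^{1/2}$. Write $F_n(x)=e(n\cdot x)G_n(x)$. The functions $G_n$ are entire, so
\[
\sum_nF_n(x+y)=\sum_\alpha\frac{y^\alpha}{\alpha!}\sum_ne(n\cdot y)\,e(n\cdot x)\partial^\alpha G_n(x).
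\]
Take the $L^p$ norm in $y\in[0,1]^2$ and then in $x\in\R^2$. The result is at most $\Lambda^2\sum_\alpha\frac1{\alpha!}(\sum_n\|\partial^\alpha G_n\|_p^2)^{1/2}$. Bernstein's inequality $\|\partial^\alpha G_n\|_p\le(2\pi C)^{|\alpha|}\|G_n\|_p$ finishes the proof.
\end{proof}

Finally, we use the following consequence of Rubio de Francia's theorem \cite{rubio} and Fubini's theorem. If $\{V\}$ is a boundedly overlapping family of intervals and $\widehat{f_V}(\xi)=1_V(\xi_1)\widehat f(\xi)$, then
\begin{equation}\label{rdf}
\Big\|\Big(\sum_V|f_V|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,\qquad2\le q<\infty.
\end{equation}

\section{Construction of $\Omega$ and a square function estimate}\label{constr}

For $\kappa=1/2$ the only admissible $a$ is $1/2$, and the disk proves Theorem \ref{main}(1). So fix $\kappa<1/2$ and $a\in[\frac{1+\kappa}3,1-\kappa]$, and put
\[
\sigma=\frac\kappa a\in(0,1),\qquad s=\frac\kappa{1-a}\in(0,1],\qquad\text{so that}\quad\frac1\sigma+\frac1s=\frac1\kappa .
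\]

\subsection*{Construction of $\Omega$}
By Theorem \ref{thmD}, for $j\ge1$ there are integers $A_j\approx2^{j/\sigma}$ and sets $P_j\subset\{0,\dots,A_j-1\}$ of cardinality $2^j$ whose $\Lambda(2/\sigma)$ constants are bounded uniformly in $j$. After changing two elements we may assume that $0,A_j-1\in P_j$. Set
\[
M_k=2^{k(k+1)/2},\qquad\ell_k=\prod_{j\le k}A_j^{-1},\qquad\omega_k=M_k^{-1/s},\qquad\delta_k=\ell_k\omega_k .
\]
Since $\ell_k=2^{O(k)}M_k^{-1/\sigma}$, we have
\begin{equation}\label{sizes}
M_k=\delta_k^{-\kappa+o(1)},\quad\ell_k=\delta_k^{a+o(1)},\quad2^k=\delta_k^{-o(1)},\quad\delta_{k+1}=\delta_k^{1+o(1)}.
\end{equation}

Let $\cI_0=\{[0,1]\}$. If $I\in\cI_j$ has left endpoint $t_I$, its \emph{children} are the intervals $t_I+\ell_{j+1}[n,n+1]$ with $n\in P_{j+1}$. Let $\cI_{j+1}$ consist of all these children. Thus $\cI_k$ has $M_k$ intervals of length $\ell_k$, and an endpoint of an interval remains an endpoint at all later levels. A \emph{gap} of $I$ is an open interval between two consecutive children of $I$.

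Let $\Theta\subset[0,1]$ be the attractor of the maps $t\mapsto2^{-1/s}t$ and $t\mapsto1-2^{-1/s}(1-t)$. It satisfies \eqref{assouad}. Stage $k(k+1)/2$ of its construction consists of $M_k$ intervals of length $\omega_k$, with disjoint interiors and with endpoints in $\Theta$. Match these with the members of $\cI_k$ from left to right. Write $I^\sharp$ for the partner of $I$, and $\theta_I$ for the left endpoint of $I^\sharp$. The matching respects inclusion. Define
\[
\varphi(t)=\sup\Big(\{0\}\cup\Big\{\max I^\sharp:\ I\in\bigcup_k\cI_k,\ I\subset(-\infty,t]\Big\}\Big),\qquad\gamma(t)=-3+\int_0^t\varphi .
\]
The function $\varphi$ is nondecreasing and takes its values in $\Theta$. It is constant on every gap and on each component of $\R\setminus[0,1]$. It maps the interior of $I$ into $I^\sharp$, and its right limit at $t_I$ is $\theta_I$. Hence $\gamma$ is convex, and
\begin{equation}\label{flat}
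0\le\gamma(t)-\gamma(t_I)-\theta_I(t-t_I)\le\delta_k\qquad(t\in I\in\cI_k).
\end{equation}
Our domain is
\[
\Omega=\{\xi:\ -1<\xi_1<2,\ \gamma(\xi_1)<\xi_2<1\}.
\]
Let $\Gamma_I$ be the graph of $\gamma$ over $I$. The boundary of $\Omega$ is the union of the arcs $\Gamma_I$, $I\in\cI_k$, and $O(M_k)$ segments. By \eqref{flat}, $N(\Omega,2\delta_k)\lesssim M_k$, so \eqref{sizes} gives
\begin{equation}\label{kappaup}
\kappa_\Omega\le\kappa .
\end{equation}
Equality will be shown in Section \ref{lower}.

\begin{proposition}\label{sq}
Let $4\le q\le4/\sigma$ and $C_1\ge1$. There is $C$ such that the following holds for all $k$. If $f_I\in L^2(\R^2)$, $I\in\cI_k$, has Fourier support within distance $C_1\delta_k$ of $\Gamma_I$, then
\[
\Big\|\sum_If_I\Big\|_q\le C^{k}\Big\|\Big(\sum_I|f_I|^2\Big)^{1/2}\Big\|_q .
\]
\end{proposition}

\begin{proof}
Put $p=q/2\in[2,2/\sigma]$. For $J\in\cI_j$ with $j\le k$, let
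\[
f_J=\sum_{I\subset J}f_I,\qquad S_J=\sum_{I\subset J}|f_I|^2,\qquad\xi_J=(t_J,\gamma(t_J)),
\]
where $I$ always ranges over $\cI_k$. Let $J_0\in\cI_i$ with $i<k$, and let $J_1,J_2$ be distinct children of $J_0$ that are not consecutive. We first show that
\begin{equation}\label{bil}
\|f_{J_1}f_{J_2}\|_p\le C^k\|S_{J_0}\|_p .
\end{equation}

Let $\Delta=|\theta_{J_1}-\theta_{J_2}|\in[2\omega_{i+1},1]$ and
\[
\Pi=\{\xi:|\xi_1|\le1,\ |\xi_2-\theta_{J_1}\xi_1|\le\Delta\}.
\]
If $\theta\in J_1^\sharp$ and $\theta'\in J_2^\sharp$, then $\Delta/2\le|\theta-\theta'|\le3\Delta/2$. So $\Pi$ is comparable to $[-1,1]^2$ in the basis $(1,\theta),(1,\theta')$, with absolute constants. Since $\delta_k/\Delta\le\ell_k$, the ball $B(0,C_1\delta_k)$ lies in $C\ell_k\Pi$. Therefore, if $J\in\cI_j$ lies in $J_1$ or $J_2$, then $f_J$ has Fourier support in $\xi_J+C\ell_j\Pi$.

By a linear change of variables in a fixed Schwartz function, choose $\Phi$ with Fourier support in $\ell_k\Pi$ and with $\|\Phi\|_2^2\approx\|\Phi\|_q^q\approx b:=|\ell_k\Pi|^{-1}$. Put $\Phi_y=\Phi(\cdot-y)$.

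Let $i<j<k$, and let $J\subset J_1$ and $J'\subset J_2$ belong to $\cI_j$. Denote their children by $J(n)$ and $J'(n')$, where $n,n'\in P_{j+1}$. By \eqref{flat},
\[
\xi_{J(n)}=\xi_J+n\ell_{j+1}(1,\theta_J)+O(\delta_j)(0,1),
\]
and likewise for $J'$. We have $\omega_j/\omega_{i+1}\le2^{-(j-i-1)j/2}$ and $A_{j+1}\lesssim2^{j/\sigma}$. So there is a constant $j_0$ such that $\delta_j/\Delta\le\ell_{j+1}$ whenever $j\ge i+j_0$. For such $j$, the Fourier support of $\Phi_y^2f_{J(n)}f_{J'(n')}$ lies in
\[
\xi_J+\xi_{J'}+\ell_{j+1}\big(n(1,\theta_J)+n'(1,\theta_{J'})+C\Pi\big).
\]
After an affine change of variables, Lemma \ref{dec} gives
\[
\|\Phi_y^2f_Jf_{J'}\|_p^2\le C\sum_{n,n'}\|\Phi_y^2f_{J(n)}f_{J'(n')}\|_p^2 .
\]
For the boundedly many $j<i+j_0$, the same holds with $4^k$ in place of $C$, by Cauchy--Schwarz. Iterating and using H\"older's inequality, we get
\[
\|\Phi_y^2f_{J_1}f_{J_2}\|_p\le C^k\Big(\sum_{I\subset J_1,\,I'\subset J_2}\|\Phi_yf_I\|_q^2\|\Phi_yf_{I'}\|_q^2\Big)^{1/2}\le C^k\sum_{I\subset J_0}' \|\Phi_yf_I\|_q^2,
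\]
where the primed sum is over those $I$ lying in $J_1$ or $J_2$. For these $I$, the Fourier support of $\Phi_yf_I$ has measure $O(1/b)$, so $\|\Phi_yf_I\|_q^2\lesssim b^{1/p-1}\|\Phi_yf_I\|_2^2$. Thus
\[
\|\Phi_y^2f_{J_1}f_{J_2}\|_p\le C^kb^{1/p}\cdot\frac1b\int|\Phi(x-y)|^2S_{J_0}(x)\,dx .
\]
Take the $L^p$ norm in $y$. The left side becomes comparable to $b^{1/p}\|f_{J_1}f_{J_2}\|_p$, and Young's inequality gives \eqref{bil}.

We finish with a broad--narrow decomposition as in \cite{bg}. Comparing each child of $J_0$ with the one for which $|f_J(x)|$ is largest, we see that
\[
|f_{J_0}|\le3\max_J|f_J|+2^k\max_{J_1,J_2}|f_{J_1}f_{J_2}|^{1/2}.
\]
Here $J$ runs over the children of $J_0$, and $J_1,J_2$ over pairs as above. By \eqref{bil}, and because $\sum_{J_0\in\cI_i}S_{J_0}^p\le S_{[0,1]}^p$,
\[
\sum_{J_0\in\cI_i}\|f_{J_0}\|_q^q\le C\sum_{J\in\cI_{i+1}}\|f_J\|_q^q+C^k\|S_{[0,1]}\|_p^p .
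\]
Iterate from $i=0$ to $i=k-1$, and use $\sum_I\|f_I\|_q^q\le\|S_{[0,1]}\|_p^p$.
\end{proof}

\section{Proof of Theorem \ref{nik}}\label{niksec}

In this section $\Theta\subset[0,1]$ is any set that satisfies \eqref{assouad} for some $s>0$. We will prove that $\cN_{\Theta,\delta}$ is of restricted weak type $(1+s,1+s)$ with constant $\lessapprox1$. Theorem \ref{nik} follows by applying this with exponents slightly larger than the given $s$ and interpolating with the trivial bound $\|\cN_{\Theta,\delta}\|_{L^1\to L^1}\lesssim\delta^{-1}$.

The operator is local at unit scale, so it is enough to show that
\begin{equation}\label{rwt}
\int_F\cN_{\Theta,\delta}1_E\lessapprox W:=|E|^{\frac1{1+s}}|F|^{\frac s{1+s}}
\end{equation}
for $E,F\subset[-5,5]^2$ of positive measure. Linearize the supremum by a measurable choice of slope at each point of $F$, taking finitely many values in $\Theta$. We write points as $z=(x,y)$, and we write $l=(\theta,c)$ for the line $y=\theta x+c$. Let $\mu$ be Lebesgue measure on $E$. Let $\nu$ be the image of Lebesgue measure on $F$ under the map sending a point to the line through it with the chosen slope. For $w>0$ define
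\[
t=t(z,l)=\frac{y-\theta x-c}w,\qquad B(w)=\frac1w\iint e^{-|t|}\,d\mu\,d\nu .
\]
The linearized left side of \eqref{rwt} is $O(B(\delta))$. We need two bounds. For every line $l$, every $z\in E$, every interval $X$, and every interval $J$ with $|J|\le w$,
\begin{equation}\label{nonconc}
\int_{\{x\in X\}}e^{-|t|}\,d\mu\le2w|X|,\qquad\int_{\{\theta\in J\}}e^{-|t|}\,d\nu\lesssim w .
\end{equation}
The first follows by integrating in $y$. For the second, fix $\theta_0\in J$. A line through $(x',y')\in F$ with slope in $J$ has $t=(y-y'-\theta_0(x-x'))/w+O(1)$, and we integrate in $y'$.

\begin{proposition}\label{hl}
For every $K\ge300$ and $\eta>0$ there is $C=C(K,\eta,s,C_\Theta)$ such that
\[
B\Big(\frac w{K+1}\Big)\le600\,B(w)+Cw^{-\eta}W,\qquad0<w\le1 .
\]
\end{proposition}

This implies \eqref{rwt}. Indeed, $B(w)\le|E||F|/w\lesssim W/w$. Iterating the proposition $m\le\log\delta^{-1}/\log(K+1)$ times gives $B(\delta)\lesssim_{K,\eta}(m+1)600^m\delta^{-\eta}W$. Now take $K$ large and $\eta$ small.

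Here is the idea of the proof. Suppose that $B(w)$ is much larger than $W$. Then a random incidence has so much entropy that there are many scales at which we can move the point along the line by $x'-x$ and turn the line about the point by $\theta'-\theta$, with $|\theta-\theta'||x'-x|$ a small fixed fraction of $w$. If $B(w/(K+1))$ is also much larger than $B(w)$, this displacement is detected by a certain bounded martingale. But a bounded martingale cannot move at many scales.

\begin{proof}[Proof of Proposition \ref{hl}]
We may assume that $B(w/(K+1))>600B(w)$. Since $B(w/(K+1))\le(K+1)B(w)$, it suffices to prove that
\begin{equation}\label{goal}
B(w)\lesssim w^{-\eta}W .
\end{equation}
Let $L$ be a large integer, to be chosen in Step 3 in terms of $\eta,s,C_\Theta$. Put
\[
c_1=\frac1{KL^3},\qquad\tau=\frac{c_1}{2(K+4)},\qquad K_1=\frac{3K}\tau,
\]
and fix an integer $k$ with $L^{-k}\le\tau$. Let $n$ be the least integer with $L^{1-n}\le w/K$. Then $L^{-n-1}\ge c_1w$ and $L^n\approx1/w$. We may assume that $n$ is larger than any given function of these constants, since otherwise \eqref{goal} is trivial. For $r\in\R$, let $[r]_j$ be the interval $L^{-j}[m,m+1)$, $m\in\mathbb Z$, containing $r$. We call it an interval of generation $j$.

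\smallskip
\emph{Step 1: two martingales.} Let $\pi$ be the probability measure
\[
d\pi=\frac{e^{-|t|}\,d\mu\,d\nu}{wB(w)} .
\]
Put $g(t)=\int_0^{Kt}e^{-|r|}dr$. Then $|g|\le1$ and $g'(t)=Ke^{-K|t|}$, and
\[
\EE_\pi g'(t)=\frac K{K+1}\cdot\frac{B(w/(K+1))}{B(w)}\ge300 .
\]
For $z\in\R^2$ and an interval $J$ with $\nu\{\theta\in J\}>0$, let $h_J(z)=\int_{\{\theta\in J\}}e^{-|t|}d\nu$. Let $\pi_{z,J}$ be the probability measure $h_J(z)^{-1}1_{\{\theta\in J\}}e^{-|t|}d\nu$ on lines, and put
\[
m_J(z)=\int g(t)\,d\pi_{z,J},\qquad d_J(z)=\int g'(t)\,d\pi_{z,J}.
\]
Under $\pi$, the variables $m_j=m_{[\theta]_j}(z)$ and $d_j=d_{[\theta]_j}(z)$, $j\ge0$, are the conditional expectations of $g(t)$ and $g'(t)$ given $(z,[\theta]_j)$. Orthogonality of martingale differences gives
\begin{equation}\label{orth}
\sum_{j\ge0}\EE_\pi(m_{j+k}-m_j)^2\le k .
\end{equation}

Let $G_0$ be the event that $d_j\ge150$ for all $j\ge0$. Stopping at the first $j$ with $d_j<150$ shows that $\EE_\pi[g'(t)1_{G_0^c}]\le150$. Hence $\EE_\pi[g'(t)1_{G_0}]\ge150$. Since $g'\le K$ everywhere and $g'(t)\le1$ for $|t|>1$, we get $\pi(G_0\cap\{|t|\le1\})\ge1/K$. So there is an interval $Y$ of length $\tau$ for which $G=G_0\cap\{t\in Y\}$ has $\pi(G)\ge1/K_1$. Put
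\[
\PP=\pi(\,\cdot\mid G),\qquad\text{so that}\quad\PP\le K_1\pi .
\]
All Shannon entropies $H$ below are taken with respect to $\PP$.

\smallskip
\emph{Step 2: entropy.} Let $r(l)$ be the density of the law of $l$ under $\PP$ with respect to $\nu$. By \eqref{nonconc}, every interval $X$ of generation $n$ satisfies
\[
\PP(x\in X\mid l)\le\frac{2K_1L^{-n}}{B(w)r(l)} .
\]
By Jensen's inequality, $\EE\log r(l)\ge-\log\EE(1/r(l))\ge-\log|F|$. This proves the first of the bounds
\[
H([x]_n\mid l)\ge\log\frac{L^nB(w)}{|F|}-O(1),\qquad H([\theta]_n\mid z)\ge\log\frac{B(w)}{|E|}-O(1).
\]
The second follows in the same way from the second half of \eqref{nonconc}. We claim that
\begin{equation}\label{claim}
H([x]_n\mid l)+\frac1sH([\theta]_n\mid z)\le(1+\eta)\,n\log L .
\end{equation}
Together these give $B(w)^{1+1/s}\lesssim L^{\eta n}|F||E|^{1/s}$, and hence \eqref{goal}. Suppose from now on that \eqref{claim} is false.

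\smallskip
\emph{Step 3: branching at dual scales.} Fix $0\le j\le n-1$ and put $i=n-1-j$. Draw $(z,l)$ from $\PP$. Then draw a point $z'=(x',y')$ from the conditional law of $z$ given $(l,[x]_i)$. Also draw a line $l'=(\theta',c')$ from the conditional law of $l$ given $(z,[\theta]_j)$. The two draws are conditionally independent given $(z,l)$. Each of the pairs $(z,l)$, $(z',l)$, $(z,l')$ has law $\PP$. We keep the symbol $\PP$ for the enlarged space, and consider the event
\[
\mathcal A_j=\{|x-x'|\ge L^{-i-1}\text{ and }|\theta-\theta'|\ge L^{-j-1}\}.
\]

We use the following observation. Let $Z,Z'$ be independent and identically distributed, with values in at most $Q$ intervals of generation $i+1$, where $Q\ge2$. Let $v$ be the largest probability that $Z$ lies in a given union of three consecutive such intervals. Then $|Z-Z'|\ge L^{-i-1}$ with probability at least $1-v$, while $H([Z]_{i+1})\le\log6+(1-v)\log Q$. So this probability is at least $(H([Z]_{i+1})-\log6)/\log Q$.

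Apply this conditionally to $x,x'$ with $Q=L$. Apply it also to $\theta,\theta'$, at generation $j+1$, with $Q=3C_\Theta L^s$, as \eqref{assouad} allows. Taking expectations, we obtain
\[
\PP(\mathcal A_j)\ge\frac{H([x]_{i+1}\mid[x]_i,l)}{\log L}+\frac{H([\theta]_{j+1}\mid[\theta]_j,z)}{s\log L}-1-\frac{C(s,C_\Theta)}{\log L}.
\]
Choose $L$ so that the last term is at most $\eta/4$ in absolute value. Sum over $j$ and use the chain rule, noting that $[x]_0$ and $[\theta]_0$ take boundedly many values. Since \eqref{claim} fails and $n$ is large,
\begin{equation}\label{many}
\frac1n\sum_{j=0}^{n-1}\PP(\mathcal A_j)\ge\frac\eta2 .
\end{equation}

\smallskip
\emph{Step 4: on $\mathcal A_j$ the martingale moves.} Put $J=[\theta]_j=[\theta']_j$, $J_1=[\theta]_{j+k}$ and $J_2=[\theta']_{j+k}$. On $\mathcal A_j$, the number
\[
u=(\theta-\theta')(x'-x)/w
\]
satisfies $c_1\le|u|\le1/K$. For a line $l''$ of slope $\theta''$, let
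\[
\Delta(l'')=t(z',l'')-t(z,l'')=t(z',l)-t(z,l)+(\theta-\theta'')(x'-x)/w .
\]
Both $t(z,l)$ and $t(z',l)$ lie in $Y$. Also $|x-x'|L^{-j}\le w/K$ and $L^{-k}\le\tau$. Therefore
\begin{equation}\label{shift}
|\Delta|\le\tfrac12\ \text{ if }\theta''\in J,\qquad|\Delta|\le2\tau\ \text{ if }\theta''\in J_1,\qquad|\Delta-u|\le2\tau\ \text{ if }\theta''\in J_2 .
\end{equation}

Suppose that $|\Delta|\le r\le1/2$ for all slopes in an interval $J'$. Then $h_{J'}(z')/h_{J'}(z)$ lies in $[e^{-r},e^r]$, and $d\pi_{z',J'}/d\pi_{z,J'}$ lies in $[e^{-2r},e^{2r}]$. Hence
\begin{equation}\label{tilt}
\Big|m_{J'}(z')-\int g\big(t(z,l'')+\Delta(l'')\big)\,d\pi_{z,J'}(l'')\Big|\le e^{2r}-1\le4r .
\end{equation}
For $J'=J_1$ we take $r=2\tau$ and use $|g'|\le K$ to get
\[
|m_{J_1}(z')-m_{J_1}(z)|\le2(K+4)\tau=c_1\le|u| .
\]
For slopes in $J_2$, the shift $\Delta$ has the sign of $u$, and $|u|/2\le|\Delta|\le2|u|\le2/K$. Since $g'(t+v)\ge e^{-2}g'(t)$ for $|v|\le2/K$, the increment $g(t+\Delta)-g(t)$ has the sign of $u$ and has size at least $|u|g'(t)/15$. Moreover $d_{J_2}(z)\ge150$, because $(z,l')\in G$. So \eqref{tilt} with $r=2|u|$ gives
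\[
|m_{J_2}(z')-m_{J_2}(z)|\ge|u|\Big(\frac{d_{J_2}(z)}{15}-8\Big)\ge2|u| .
\]
It follows that the values of $m_{J_2}-m_{J_1}$ at $z$ and at $z'$ differ by at least $c_1$. Consequently, on $\mathcal A_j$,
\begin{equation}\label{moves}
|m_{J_b}(\zeta)-m_J(\zeta)|\ge c_1/4\quad\text{for some }b\in\{1,2\}\text{ and }\zeta\in\{z,z'\}.
\end{equation}

\smallskip
\emph{Step 5: the contradiction.} Define
\[
V_J(\zeta)=\sum_{J'}\frac{h_{J'}(\zeta)}{h_J(\zeta)}\big(m_{J'}(\zeta)-m_J(\zeta)\big)^2,
\]
where $J'$ runs over the subintervals of $J$ of generation $j+k$ that carry positive mass. Then $\EE_\pi V_{[\theta]_j}(z)=\EE_\pi(m_{j+k}-m_j)^2$. Since $(z,l)$ and $(z',l)$ both have law $\PP\le K_1\pi$,
\[
\EE\big[V_J(z)+V_J(z')\big]\le2K_1\EE_\pi(m_{j+k}-m_j)^2 .
\]
Let $\vartheta=\eta/(8K_1L^k)$. There are at most $L^k$ intervals $J'$, so the event $h_{[\theta]_{j+k}}(z)<\vartheta h_{[\theta]_j}(z)$ has $\pi$-probability at most $L^k\vartheta$. Apply this to $(z,l)$ and to $(z,l')$. Outside an event of probability at most $2K_1L^k\vartheta=\eta/4$, we have $h_{J_b}(z)\ge\vartheta h_J(z)$ for $b=1,2$. On $\mathcal A_j$, the first bound in \eqref{shift} then gives $h_{J_b}(z')\ge\vartheta h_J(z')/3$, and \eqref{moves} gives $V_J(z)+V_J(z')\ge\vartheta c_1^2/48$. By Markov's inequality,
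\[
\PP(\mathcal A_j)\le\frac\eta4+\frac{96K_1}{\vartheta c_1^2}\,\EE_\pi(m_{j+k}-m_j)^2 .
\]
By \eqref{orth}, the average of the right side over $j$ is $\eta/4+O(1/n)$. This contradicts \eqref{many} when $n$ is large, and so \eqref{claim} holds.
\end{proof}

\section{Upper bounds for $T_\lambda$}\label{upper}

We return to the domain $\Omega$ and the set $\Theta$ of Section \ref{constr}. Put
\[
q_0=2+\frac2s=\frac{2(1+\kappa-a)}\kappa,\qquad q_1=\frac4\sigma=\frac{4a}\kappa .
\]
We have $4\le q_0\le q_1$, because $s\le1$ and $a\ge(1+\kappa)/3$. As a function of $1/q$, $\lambda_{\kappa,a}$ is piecewise linear. It vanishes for $q\le q_0$, equals $\frac\kappa2(1-\frac{q_0}q)$ for $q_0\le q\le q_1$, and is linear for $q_1\le q\le\infty$, with value $\kappa$ at $q=\infty$.

\begin{proposition}\label{upperprop}
Let $h\in C_c^\infty(\R)$ and $m_\delta=h((1-\rho)/\delta)$. For dyadic $\delta\le1$,
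\[
\|m_\delta\|_{M_q}\lessapprox\delta^{-\lambda_{\kappa,a}(q)},\qquad2\le q\le\infty .
\]
\end{proposition}

For a suitable $h$ depending on $\lambda$ we have $(1-\rho)_+^\lambda=\sum_\delta\delta^\lambda m_\delta$. So the proposition gives
\begin{equation}\label{upperbound}
\lambda_\Omega(q)\le\lambda_{\kappa,a}(q),\qquad2\le q\le\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{upperprop}]
The case $q=2$ is trivial. The case $q=\infty$ follows from Theorem \ref{thmA}, \eqref{kappaup} and Lemma \ref{subord}. By interpolation we may therefore assume that $q_0\le q\le q_1$ and that $\delta$ is small.

\smallskip
\emph{The polygonal part.} Fix smooth functions $\psi$ and $\zeta$, where $\psi$ is supported in $[-\frac12,\frac32]$ and equals $1$ on $[-\frac14,\frac54]$, and $\zeta$ is supported in $(-5,0)$ and equals $1$ on $[-4,-1]$. The multiplier $(1-\psi(\xi_1)\zeta(\xi_2))m_\delta(\xi)$ is unchanged if we replace the arc $\Gamma_{[0,1]}$ by its chord. This turns $\Omega$ into a polygon, so the multiplier has norm $\lessapprox1$ by Theorem \ref{thmA} and Lemma \ref{subord}. It remains to treat $\psi(\xi_1)\zeta(\xi_2)m_\delta(\xi)$, which is supported where $|\xi_2-\gamma(\xi_1)|\lesssim\delta$.

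\smallskip
\emph{Decomposition.} Let $k$ satisfy $\delta_k\le\delta<\delta_{k-1}$. By \eqref{sizes}, $C^k\lessapprox1$ for every constant $C$, and $M_k\lessapprox\delta^{-\kappa}$. Let $S$ be the set of endpoints of the intervals in $\cI_k$. Consider the maximal dyadic intervals $U$ with $\delta\le|U|\le1/16$ such that $|U|=\delta$ or $\dist(U,S)\ge4|U|$. They tile $\R$, and $\dist(U,S)\le9|U|$ unless $|U|=1/16$. If two doubles $2U$ meet, the two intervals have comparable lengths. So there is a partition of unity $\{\psi_U\}$ with $\psi_U$ supported in $2U$ and $|\psi_U^{(n)}|\lesssim_n|U|^{-n}$. Put
\[
m_U(\xi)=\psi_U(\xi_1)\psi(\xi_1)\zeta(\xi_2)m_\delta(\xi),
\]
and discard those $U$ for which $\psi_U\psi=0$.

If $|U|>\delta$, then $6U$ lies in a member of $\cI_k$, in a gap, or outside $[0,1]$. In every case, including $|U|=\delta$, there is $\theta_U\in\Theta$ such that
\[
|\gamma(t)-\gamma(t_U)-\theta_U(t-t_U)|\lesssim\delta\qquad(t\in6U),
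\]
where $t_U$ is the center of $U$. Write $r=|U|$ and change variables by
\[
\xi=\big(t_U+r\eta_1,\ \gamma(t_U)+\theta_Ur\eta_1+C\delta\eta_2\big),
\]
with $C$ a large constant. The function $(\rho-1)/\delta$ is convex in $\eta$ and is $O(1)$ on $[-3,3]^2$, and $m_U$ takes the form treated in Lemma \ref{kernel}. So the kernel $K_U$ of $m_U$ satisfies
\begin{equation}\label{KU}
|K_U|\lesssim\sum_{1\le2^i\le\delta^{-4}}\frac{1_{R_{U,i}}}{|R_{U,i}|}+E_U,\qquad\|E_U\|_1\lesssim\delta^2,
\end{equation}
where $R_{U,i}=\{x:|x_1+\theta_Ux_2|\le2^i/r,\ |x_2|\le2^i/\delta\}$. In particular $\|K_U\|_1\lessapprox1$. This disposes of the $O(\log\delta^{-1})$ intervals that have length $1/16$, or that have $|U|>\delta$ and lie outside $[0,1]$.

We assign each remaining $U$ to an interval $I\in\cI_j$ with $j\le k-1$. If $|U|>\delta$ and $U$ lies in a gap, let $I$ be the interval to which the gap belongs. Otherwise $U$ lies in a member of $\cI_k$ or within $9\delta$ of one, and we let $I$ be the parent of that member. Each $I$ receives $O(2^k)$ intervals $U$ of any given length. The support of $m_U$ lies within $O(\delta)$, and hence within $O(\delta_j)$, of $\Gamma_I$.

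We can therefore split these intervals into $\lessapprox1$ families $\cU$, each with the following property: its members have a common length $r$ and are assigned to distinct intervals of a common level $j$. In particular $\#\cU\le M_k\lessapprox\delta^{-\kappa}$. Fix one such family.

\smallskip
\emph{The maximal function.} Let $\mathfrak Mv=\sup_{U\in\cU}|K_U(-\cdot)|*|v|$. After a rotation and a dilation depending only on $i$, the set $R_{U,i}$ becomes $\{|x|\le1,\ |y-\theta_Ux|\le\delta/r\}$. By \eqref{KU} and Theorem \ref{nik}, $\|\mathfrak M\|_{L^{1+s}\to L^{1+s}}\lessapprox1$. Also $\|\mathfrak M\|_{L^1\to L^1}\lessapprox\#\cU\lessapprox\delta^{-\kappa}$. Since $1+s=(q_0/2)'$, interpolation gives
\begin{equation}\label{maxq}
\|\mathfrak M\|_{L^{(q/2)'}\to L^{(q/2)'}}\lessapprox\delta^{-\kappa(1-q_0/q)} .
\end{equation}

\smallskip
\emph{Conclusion.} We now follow C\'ordoba \cite{cor}. Let $f$ be a Schwartz function, and let $\widehat{f_U}(\xi)=1_{2U}(\xi_1)\widehat f(\xi)$. Then $K_U*f=K_U*f_U$, and $|K_U*f_U|^2\lessapprox|K_U|*|f_U|^2$. By Proposition \ref{sq} at level $j$ and duality,
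\begin{align*}
\Big\|\sum_{U\in\cU}K_U*f\Big\|_q^2&\lessapprox\Big\|\sum_{U\in\cU}|K_U*f_U|^2\Big\|_{q/2}\\
&\lessapprox\sup_{\|v\|_{(q/2)'}\le1}\int\sum_{U\in\cU}|f_U|^2\,\mathfrak Mv\ \lessapprox\ \delta^{-\kappa(1-q_0/q)}\|f\|_q^2 ,
\end{align*}
where the last step uses \eqref{maxq} and \eqref{rdf}. Summing over the families $\cU$ completes the proof.
\end{proof}

\section{Lower bounds}\label{lower}

In the next proposition $\Omega$ is an arbitrary convex domain. We test the operator on wave packets with essentially disjoint supports which it moves to the origin, first with random signs and then with equal signs.

\begin{proposition}\label{lowerprop}
Suppose that an arc of $\partial\Omega$ is the graph of a Lipschitz convex function $\gamma$, with $\Omega$ lying above it. Let $\delta$ be small and $\delta\le\ell\le1$. Suppose that there are $N$ intervals $I=[t_I,t_I+\ell]$ whose slopes $\theta_I=\gamma'_+(t_I)$ are $\delta/(2\ell)$-separated, and such that
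\[
\gamma(t)-\gamma(t_I)-\theta_I(t-t_I)\le\delta\qquad(t\in I).
\]
If $T_\lambda$ is bounded on $L^q$, where $2\le q\le\infty$, then
\[
N^{\frac12-\frac1q}(\delta/\ell)^{\frac1q}+N^{1-\frac1q}(\delta\ell)^{\frac1q}\lesssim\delta^{-\lambda},
\]
with a constant independent of $\delta$, $\ell$ and $N$.
\end{proposition}

\begin{proof}
Put $\tau_I=(1,\theta_I)$ and $\xi_I=(t_I,\gamma(t_I))+\frac\ell2\tau_I$. The supporting lines of $\Omega$ stay away from the origin, so $|\det(\xi_I,\tau_I)|\approx1$. Since $\rho$ is Lipschitz, $\rho(\xi_I+\alpha\ell\tau_I)=1+O(\delta)$ for $|\alpha|\le1/2$. Let $R$ be a large constant and $D=R\delta$. By homogeneity, the point
\[
\xi(\alpha,\beta)=(1+\beta D)\xi_I+\alpha R^{-1}\ell\tau_I
\]
satisfies
\begin{equation}\label{lin}
\frac{1-\rho(\xi(\alpha,\beta))}D=-\beta+O(1/R)\qquad\text{if }|\alpha|\le R/4,\ |\beta|\le1/(2D).
\end{equation}

Choose $\psi\in C_c^\infty((-1,1))$ with $\psi(0)=1$, and $h_0\in C_c^\infty(\R)$ with $\int\widehat\psi\,h_0=1$. Define $h$ by $h(-\beta)=e(2\beta)h_0(\beta)$, and let $\mathcal T$ be the operator with multiplier $m=h((1-\rho)/D)$. By Lemma \ref{subord}, $\|\mathcal T\|_{L^q\to L^q}\lesssim\delta^{-\lambda}$. Let
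\[
f_I(x)=e(\xi_I\cdot x)\,\psi(R^{-1}\ell\,x\cdot\tau_I)\,\psi(Dx\cdot\xi_I-2).
\]
Then
\[
\mathcal Tf_I(x)=\iint\widehat\psi(\alpha)\widehat\psi(\beta)\,e(-2\beta)\,m(\xi(\alpha,\beta))\,e(x\cdot\xi(\alpha,\beta))\,d\alpha\,d\beta .
\]
Take $R$ large and then $\delta$ small. By \eqref{lin} and the decay of $\widehat\psi$, replacing $e(-2\beta)m(\xi(\alpha,\beta))$ by $h_0(\beta)$ changes the integral by at most $1/4$. The new integral equals $e(\xi_I\cdot x)$ up to an error $O_R(\ell|x|)$, because $\delta\le\ell$. With $R$ now fixed, we get
\begin{equation}\label{arrive}
|e(-\xi_I\cdot x)\mathcal Tf_I(x)-1|\le1/2\qquad\text{for }|x|\le c/\ell .
\end{equation}

The support of $f_I$ has measure $O(1/(\delta\ell))$, and these supports have bounded overlap. To see this, note that if $\ell\lesssim\delta$ then $N\lesssim1$, by the separation of the slopes. If $\ell/\delta$ is large, a point $x$ in the support of $f_I$ has $|x|\gtrsim1/\delta$ and $|x_1+\theta_Ix_2|\lesssim1/\ell$. Then $|x_2|\gtrsim1/\delta$, so $\theta_I$ lies within $O(\delta/\ell)$ of $-x_1/x_2$. Therefore, for every choice of signs,
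\[
\Big\|\sum_I\pm f_I\Big\|_q\lesssim\big(N/(\delta\ell)\big)^{1/q}.
\]
Averaging over the signs and using \eqref{arrive}, we find a choice for which $\|\sum\pm\mathcal Tf_I\|_q\gtrsim N^{1/2}\ell^{-2/q}$. This gives the bound for the first term. Next, $m$ is supported in a fixed ball, so Bernstein's inequality and \eqref{arrive} give $\|\sum\mathcal Tf_I\|_q\gtrsim|\sum\mathcal Tf_I(0)|\ge N/2$. This gives the bound for the second term.
\end{proof}

In particular, suppose that such intervals exist along a sequence $\delta\to0$, with $N=\delta^{-\kappa+o(1)}$ and $\ell=\delta^{a+o(1)}$. Then
\begin{equation}\label{lowerbound}
\lambda_\Omega(q)\ge\lambda_{\kappa,a}(q)\qquad\text{for all }2\le q\le\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\Omega$ be the domain of Section \ref{constr}. By \eqref{flat}, the intervals of $\cI_k$ satisfy the hypotheses of Proposition \ref{lowerprop} with $\delta=\delta_k$, $\ell=\ell_k$ and $N=M_k$, their slopes being $\omega_k$-separated. So \eqref{sizes}, \eqref{lowerbound} and \eqref{upperbound} give $\lambda_\Omega=\lambda_{\kappa,a}$. Finally, $\kappa=\lambda_\Omega(\infty)\le\kappa_\Omega\le\kappa$ by Theorem \ref{thmA} and \eqref{kappaup}.
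\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Cover $\partial\Omega$ by finitely many arcs, each of which becomes, after a rotation, the graph of a Lipschitz convex function $\gamma$ over an interval $[t_0,b]$ of length at most $1$, with $\Omega$ above it. We subdivide each arc as in \cite{sz}, by setting
\[
t_{j+1}=\sup\{t\in(t_j,b]:(t-t_j)(\gamma'_-(t)-\gamma'_+(t_j))\le\delta\}
\]
until $b$ is reached. On $[t_j,t_{j+1}]$ we have $\gamma(t)-\gamma(t_j)-\gamma'_+(t_j)(t-t_j)\le\delta$, so this piece of the boundary lies in a $2\delta$-cap. If $t_{j+1}<b$, then letting $t\downarrow t_{j+1}$ gives
\[
(t_{j+1}-t_j)(\gamma'_+(t_{j+1})-\gamma'_+(t_j))\ge\delta ,
\]
and in particular $t_{j+1}-t_j\gtrsim\delta$.

Choose $\delta\to0$ with $N(\Omega,2\delta)=\delta^{-\kappa+o(1)}$, and discard the last interval of each arc. By pigeonholing, one arc contains $N=\delta^{-\kappa+o(1)}$ intervals with lengths in a common range $[\ell,2\ell)$. Their slopes $\gamma'_+(t_j)$ are $\delta/(2\ell)$-separated. Hence $N\ell\lesssim1$ and $N\delta/\ell\lesssim1$. Along a subsequence the arc is fixed and $\ell=\delta^{a+o(1)}$ for some $a\in[\kappa,1-\kappa]$. Shortening the intervals to length $\ell$, we obtain \eqref{lowerbound} for this $a$.

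If $a<a_0:=(1+\kappa)/3$, we may replace $a$ by $a_0$. Indeed, for $a_0$ the second entry in \eqref{profile} is half the third, so
\[
\lambda_{\kappa,a_0}(q)=\max\Big\{0,\kappa-\frac{1+\kappa+a_0}q\Big\}\le\lambda_{\kappa,a}(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, we must minimize \eqref{profile} over $a\in[\frac{1+\kappa}3,1-\kappa]$. The average of its last two entries is $\frac{3\kappa}4-\frac{1+\kappa}q$, and its last entry is at least $\kappa-\frac2q$. This gives the lower bound. Equality holds when $a$ is the point of the interval closest to $\kappa q/4$. The minimum vanishes exactly when $q\le4(1+\kappa)/(3\kappa)$, and the choice $a=(1+\kappa)/3$ works for all these $q$ at once. The dual exponent of $4(1+\kappa)/(3\kappa)$ is $4(1+\kappa)/(4+\kappa)$.
\end{proof}

\section{Concluding remarks}\label{concl}

As $a$ increases through $[\frac{1+\kappa}3,1-\kappa]$, the function $\lambda_{\kappa,a}$ decreases for large finite $q$, while the interval on which it vanishes shrinks. So no two of these functions are comparable, and Theorem \ref{main} says that they are exactly the minimal elements of $\{\lambda_\Omega:\kappa_\Omega=\kappa\}$. In particular, for $\kappa<1/2$ no single domain attains the minimum in Corollary \ref{cor} for every $q$.

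Our methods lose factors of $\delta^{-\epsilon}$, and we prove nothing at the endpoint $\lambda=\lambda_\Omega(q)$. It would be interesting to know whether the loss in Theorem \ref{nik} can be reduced to a power of $\log\delta^{-1}$. Our boundaries also have infinitely many corners. We do not know how the answer changes if $\partial\Omega$ is required to have a prescribed H\"older regularity.

\end{document}
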